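\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\BR{\mathbb{R}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\cT{\mathcal{T}}
\newcommand\mlo{\mathcal{M}_{\textnormal{loc}}}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\One{\mathbf{1}}
\newcommand\norm[2]{\Vert{#1}\Vert_{#2}}

\begin{document}

\title[The Gaussian Hardy space on the line]
{An elementary proof of the maximal characterisation
of the Gaussian Hardy space on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mauceri, Meda and Sj\"ogren described the atomic Hardy space $H^1(\ga)$
of the Gauss measure on $\BR$ by means of a local grand maximal function
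and a global condition. We give a short, self-contained proof of their
theorem, including the equivalence of norms. The idea is to localise a
primitive of the function instead of the function itself. No result from
the theory of Hardy spaces is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\la$ be Lebesgue measure on $\BR$, and let
$\mathrm{d}\ga=\ga_0\wrt\la$ be the Gauss measure, where
$\ga_0(x)=\pi^{-1/2}\e^{-x^2}$. Hardy spaces for $\ga$ serve as
substitutes for $L^1(\ga)$ in the study of the Ornstein--Uhlenbeck
operator. This note concerns the atomic space of Mauceri and Meda
\cite{MM}; a different Gaussian Hardy space is studied by Portal \cite{P}.

Set $m(x)=\min(1,1/|x|)$. An interval $B=[c-r,c+r]$ is \emph{admissible}
when $r\le m(c)$. The \emph{Gaussian atoms} are the constant $1$ and the
functions $a$ which, for some admissible $B$, vanish off $B$ and satisfy
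\[
\int a\wrt\ga=0,\qquad \norm{a}{\infty}\le\ga(B)^{-1}.
\]
We write $f\in H^1(\ga)$ if $f=\sum_i\mu_ia_i$ in $L^1(\ga)$, with
Gaussian atoms $a_i$ and $\sum_i|\mu_i|<\infty$. The infimum of these sums
is $\norm{f}{H^1(\ga)}$.

Let $\Phi$ consist of the $\phi\in C^1_c(-1,1)$ with $|\phi|\le1$ and
$|\phi'|\le1$, and put $\phi_t(x)=t^{-1}\phi(x/t)$. For $f\in L^1(\ga)$,
the \emph{local grand maximal function} is
\[
\mlo f(x)=\sup\{|\phi_t*f(x)|:\ \phi\in\Phi,\ 0<t<m(x)\},
\]
and the behaviour of $f$ at infinity is measured by
\[
E(f)=\int_0^\infty x\left(\Bigl|\int_x^\infty f\wrt\ga\Bigr|
+\Bigl|\int_{-\infty}^{-x}f\wrt\ga\Bigr|\right)\wrt\la(x).
\]
Mauceri, Meda and Sj\"ogren \cite[Theorem 3.3]{MMS} proved that
$f\in H^1(\ga)$ exactly when $\mlo f\in L^1(\ga)$ and $E(f)<\infty$. Our
purpose is a new proof of this result, which is Theorem \ref{char} below.
A Laguerre counterpart is treated in \cite{BDQS}. The higher-dimensional
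results of \cite{MMS} are not considered here.

The proof in \cite{MMS} cuts $f$ into pieces with a partition of unity and
corrects the mean of each piece. The corrected pieces are placed in the
classical space $H^1(\la)$ through its maximal characterisation, and the
Whitney construction of the classical atomic decomposition
\cite[Chapter III]{St} is then reexamined to control the supports of the
atoms. The corrections require a second decomposition, obtained by
summation by parts, and the fact that $H^1(\ga)$ does not depend on the
scale of admissibility.

We apply the partition of unity $\{\eta_j\}$ to the primitive
$F(x)=\int_{-\infty}^xf\wrt\ga$, and write
\[
f\ga_0=\sum_j(\eta_jF)'.
\]
Each term has integral zero, so there is nothing to correct. The two
hypotheses match the two terms of the Leibniz rule: $\mlo f$ controls the
difference quotients of $F$, and $E(f)$ controls $\eta_j'F$. Averaging over
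the components of level sets then splits each $(\eta_jF)'$ into atoms that
already have admissible supports. The only tool from real analysis is
Lebesgue's differentiation theorem.

The ingredients have well-known sources. Averaging over components is
Coifman's method \cite{C} for the atomic decomposition on the line.
Inequalities such as \eqref{haj} below were introduced by Haj\l asz
\cite{H}. Koskela and Saksman \cite{KS} showed that they characterise the
functions with gradient in $H^1(\la)$, and Badr and Dafni \cite{BD} derived
atomic decompositions from them. Lemmata \ref{dec} and \ref{quot} are
one-dimensional versions of these ideas, proved here from scratch. From
\cite{MMS} we borrow the device of absorbing the Gaussian density into the
test function, and the primitive also occurs there, in the estimate of the
corrections. What we add is the localisation of $F$, which reduces the
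sufficiency of both conditions to the single inequality \eqref{haj}.

Some elementary facts will be needed. The function $m$ is $1$-Lipschitz.
If $|y-x|\le m(x)$, then $|y^2-x^2|\le m(x)(2|x|+m(x))\le3$, so that
\begin{equation}\label{dens}
\e^{-3}\le\ga_0(y)/\ga_0(x)\le\e^3 .
\end{equation}
A \emph{Lebesgue atom} on a bounded interval $B$ is a function $\alpha$
vanishing off $B$, with $\int\alpha\wrt\la=0$ and $|\alpha|\le1/|B|$; here
$|B|=\la(B)$. For admissible $B$, \eqref{dens} shows that
$\alpha\mapsto\e^{-6}\alpha/\ga_0$ takes Lebesgue atoms on $B$ to Gaussian
atoms on $B$, and that $a\mapsto\e^{-6}a\ga_0$ does the reverse. We write
$\norm{\cdot}{p}$ for the norm of $L^p(\ga)$ and $s_+$ for $\max(s,0)$. The
letter $C$ stands for absolute constants, not always the same.

\section{An atomic decomposition on an interval}

The following lemma produces all the nonconstant atoms that we shall need.

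\begin{lemma}\label{dec}
Let $u$ be absolutely continuous on a compact interval $I$. Let
$g\colon I\to[0,\infty]$ be lower semicontinuous, integrable and zero at the
endpoints of $I$, and assume that
\begin{equation}\label{haj}
|u(x)-u(y)|\le|x-y|\,\bigl(g(x)+g(y)\bigr)
\qquad\text{for all distinct }x,y\in I.
\end{equation}
Then $u'=\sum_i\mu_i\alpha_i$ in $L^1(I,\la)$, where the $\alpha_i$ are
Lebesgue atoms on subintervals of $I$ and
$\sum_i|\mu_i|\le12\int_Ig\wrt\la$.
\end{lemma}

\begin{proof}
For $k\in\BZ$, the set $\Omega_k=\{g>2^k\}$ is open in $\BR$, and its
components are intervals with endpoints in $I\setminus\Omega_k$. Let $v_k$
be equal to $u'$ on $I\setminus\Omega_k$, and to the mean of $u'$ over $J$
on each component $J$ of $\Omega_k$.

By \eqref{haj}, the difference quotients of $u$ between points of
$I\setminus\Omega_k$ are bounded by $2^{k+1}$. The means above are such
quotients. Also, $u'(x)$ is a limit of such quotients for almost every
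$x\in I\setminus\Omega_k$, since this set has at most countably many
isolated points. Hence $|v_k|\le2^{k+1}$ a.e., and $v_k\to0$ as
$k\to-\infty$. As $k\to+\infty$ we have $\la(\Omega_k)\to0$, and so
$\int_I|u'-v_k|\wrt\la\le2\int_{\Omega_k}|u'|\wrt\la\to0$. Therefore
\[
u'=\sum_{k\in\BZ}(v_{k+1}-v_k)\qquad\text{in }L^1(I,\la).
\]

Since $\Omega_{k+1}\subset\Omega_k$, the difference $v_{k+1}-v_k$ vanishes
off $\Omega_k$. On a component $J$ of $\Omega_k$, both $v_k$ and $v_{k+1}$
have the same integral as $u'$, because every component of $\Omega_{k+1}$
that meets $J$ lies in $J$. Thus $(v_{k+1}-v_k)\One_J$ is $6\cdot2^k|J|$
times a Lebesgue atom on $J$. The sum of these coefficients is
\[
6\sum_k2^k\la(\Omega_k)=6\int_I\,\sum_{k:\,2^k<g(x)}2^k\wrt\la(x)
\le12\int_Ig\wrt\la. \qedhere
\]
\end{proof}

\section{The maximal characterisation on the line}

We begin by transferring the maximal function to Lebesgue measure. Let
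$\cT(x,t)$ be the set of $1$-Lipschitz functions that vanish outside
$(x-t,x+t)$. For locally integrable $h$, put
\[
h^*(x)=\sup\Bigl\{t^{-2}\Bigl|\int h\psi\wrt\la\Bigr|:\
0<t<m(x),\ \psi\in\cT(x,t)\Bigr\}.
\]

\begin{lemma}\label{transfer}
Let $f\in L^1(\ga)$ and $h=f\ga_0$. Then $h^*$ is lower semicontinuous,
$|h|\le h^*$ a.e., and $C^{-1}h^*\le\ga_0\,\mlo f\le Ch^*$.
\end{lemma}

\begin{proof}
Writing $\psi(y)=t\phi((x-y)/t)$, we see that $h^*(x)$ is the supremum of
$|\phi_t*h(x)|$ over $\phi\in\cT(0,1)$ and $0<t<m(x)$. As $\phi_t*h$ and
$m$ are continuous, $h^*$ is lower semicontinuous. The choice
$\phi(y)=(1-|y|)_+$ gives $|h|\le h^*$ at the Lebesgue points of $h$.
Moreover, $\Phi$ is uniformly dense in $\cT(0,1)$ (contract the support and
mollify), so $\mlo f=f^*$.

Now let $t<m(x)$, $\psi\in\cT(x,t)$ and
$p(y)=(\ga_0(y)/\ga_0(x))^{\pm1}$. For $|y-x|<t$ we have $|\psi(y)|\le t$
and $t|y|\le2$. By \eqref{dens},
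\[
|(p\psi)'(y)|\le p(y)\,(1+2t|y|)\le5\e^3 \qquad\text{a.e.,}
\]
so $p\psi/(5\e^3)\in\cT(x,t)$. The two choices of sign give
$h^*\le5\e^3\ga_0f^*$ and $\ga_0f^*\le5\e^3h^*$.
\end{proof}

\begin{lemma}\label{quot}
If $h\in L^1(\la)$ and $0<y-x<\min(m(x),m(y))$, then
\[
\Bigl|\int_x^yh\wrt\la\Bigr|\le2\,(y-x)\bigl(h^*(x)+h^*(y)\bigr).
\]
\end{lemma}

\begin{proof}
Consider the tent functions $\tau_s(z)=(\min(z,s-z))_+$, where $s$ runs
over $t,\,t/2,\,t/4,\dots$ and $t=y-x$. For $z>0$ one has
$\tau_s(z)/s=(1-z/s)_+-(1-2z/s)_+$, so the series $\sum_s\tau_s(z)/s$
telescopes to $(1-z/t)_+$. Consequently
\[
\One_{(x,y)}(z)=\sum_ss^{-1}\bigl(\tau_s(z-x)+\tau_s(y-z)\bigr),
\qquad z\in\BR.
\]
The terms are nonnegative, so we may integrate them one by one against $h$.
Since $\tau_s(\cdot-x)\in\cT(x,s)$ and $\tau_s(y-\cdot)\in\cT(y,s)$, the
term of index $s$ contributes at most $s\,(h^*(x)+h^*(y))$ in modulus.
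Finally, $\sum_ss=2t$.
\end{proof}

Set $N(f)=\norm{\mlo f}{1}+E(f)$. Notice that if $\int f\wrt\ga=0$, then
\begin{equation}\label{EF}
E(f)=\int_\BR|x|\,|F(x)|\wrt\la(x),\qquad\text{where}\quad
F(x)=\int_{-\infty}^xf\wrt\ga .
\end{equation}

\begin{lemma}\label{nec}
Every $f\in H^1(\ga)$ satisfies $N(f)\le C\norm{f}{H^1(\ga)}$.
\end{lemma}

\begin{proof}
The quantities $\phi_t*f(x)$, $\int_x^\infty f\wrt\ga$ and
$\int_{-\infty}^{-x}f\wrt\ga$ are continuous linear functionals of
$f\in L^1(\ga)$. Hence $N(\sum_i\mu_ia_i)\le\sum_i|\mu_i|N(a_i)$, and it is
enough to bound $N$ on atoms. Clearly $N(1)<\infty$.

Let $a$ be a Gaussian atom on the admissible interval $B=[c-r,c+r]$. Put
$\alpha=a\ga_0$ and $A(x)=\int_{-\infty}^x\alpha\wrt\la$. Then
$|A|\le\One_B$, and \eqref{EF} gives $E(a)\le2r(|c|+r)\le4$. Next, let
$\psi\in\cT(x,t)$. Since $\int|\psi|\wrt\la\le t^2$, we have everywhere
\begin{equation}\label{near}
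\alpha^*(x)\le\norm{\alpha}{\infty}\le C/r.
\end{equation}
If $|x-c|>2r$, the integral $\int\alpha\psi\wrt\la=-\int A\psi'\wrt\la$ has
modulus at most $2r$, and it vanishes unless $t>|x-c|/2$. For such $x$,
therefore, $\alpha^*(x)\le8r|x-c|^{-2}$. It follows that
$\int\alpha^*\wrt\la\le C$, and $\norm{\mlo a}{1}\le C$ by
Lemma~\ref{transfer}.
\end{proof}

\begin{theorem}[Mauceri, Meda and Sj\"ogren]\label{char}
A function $f\in L^1(\ga)$ belongs to $H^1(\ga)$ if and only if
$\mlo f\in L^1(\ga)$ and $E(f)<\infty$. In that case
\[
C^{-1}\norm{f}{H^1(\ga)}\le\norm{\mlo f}{1}+E(f)\le C\norm{f}{H^1(\ga)}.
\]
\end{theorem}

\begin{proof}
Lemma \ref{nec} gives the necessity and the right-hand inequality. Suppose
now that $N(f)<\infty$. By Lemma \ref{transfer}, $\norm{f}{1}\le CN(f)$.
Since $1$ is an atom and $N(1)<\infty$, we may subtract the mean of $f$ and
assume that $\int f\wrt\ga=0$. Let $h=f\ga_0$, let $F$ be as in \eqref{EF},
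and define the lower semicontinuous function
\[
G=h^*+|F|/m .
\]
We have $|F|\le\norm{f}{1}$ on $[-1,1]$ and $1/m(x)=|x|$ elsewhere, so
Lemma \ref{transfer} and \eqref{EF} yield
\begin{equation}\label{G}
\int G\wrt\la\le\int h^*\wrt\la+2\norm{f}{1}+E(f)\le CN(f).
\end{equation}

The function $\theta(x)=5\int_0^xm^{-1}\wrt\la$ is an increasing bijection
of $\BR$. For $j\in\BZ$, put
\[
I_j=\theta^{-1}([j-1,j+1]),\qquad \eta_j=(1-|\theta-j|)_+ .
\]
Then $\sum_j\eta_j=1$, and almost every point lies in exactly two of the
$I_j$. From $\int_{I_j}m^{-1}\wrt\la=2/5$ we get
$|I_j|\le\frac25\max_{I_j}m$. As $m$ is $1$-Lipschitz, this implies
$\min_{I_j}m\ge\frac35\max_{I_j}m$. Hence
\begin{equation}\label{part}
|I_j|<m(x)\quad\text{and}\quad
\norm{\eta_j'}{\infty}\le9/m(x)\qquad\text{for every }x\in I_j .
\end{equation}
In particular, all closed subintervals of $I_j$ are admissible.

We claim that Lemma \ref{dec} applies on $I_j$ to $u_j=\eta_jF$, with $g_j$
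equal to $9G$ in the interior of $I_j$ and to $0$ at the endpoints. Only
\eqref{haj} needs to be checked. It is trivial for the two endpoints, where
$u_j$ vanishes, so by symmetry we may take $x$ in the interior. For
$y\in I_j$,
\[
|u_j(x)-u_j(y)|\le|\eta_j(x)-\eta_j(y)|\,|F(x)|+\eta_j(y)\,|F(x)-F(y)| .
\]
By \eqref{part}, the first term is at most $9\,|x-y|\,|F(x)|/m(x)$. The
second is zero if $y$ is an endpoint, and otherwise it is at most
$2\,|x-y|\,(h^*(x)+h^*(y))$, by \eqref{part} and Lemma \ref{quot}. In both
cases the sum is at most $|x-y|\,(g_j(x)+g_j(y))$, as claimed.

Thus $u_j'=\sum_i\mu_{ji}\alpha_{ji}$, where the $\alpha_{ji}$ are Lebesgue
atoms on admissible intervals, and by \eqref{G}
\[
\sum_{j,i}|\mu_{ji}|\le C\sum_j\int_{I_j}G\wrt\la\le CN(f).
\]
The sum $F=\sum_ju_j$ is locally finite, so
$f\ga_0=F'=\sum_{j,i}\mu_{ji}\alpha_{ji}$, with absolute convergence in
$L^1(\la)$. We divide by $\ga_0$. Since each $\e^{-6}\alpha_{ji}/\ga_0$ is
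a Gaussian atom, $f\in H^1(\ga)$ and $\norm{f}{H^1(\ga)}\le CN(f)$.
\end{proof}

For $1<q<\infty$, let $H^{1,q}(\ga)$ be the space obtained when the size
condition on atoms is relaxed to $\norm{a}{q}\le\ga(B)^{1/q-1}$. The
one-dimensional case of \cite[Theorem~2.2]{MMS}, which we have not used,
now comes as a consequence.

\begin{corollary}
For $1<q<\infty$ one has $H^{1,q}(\ga)=H^1(\ga)$, and the norms are
equivalent.
\end{corollary}

\begin{proof}
Gaussian atoms satisfy the relaxed condition, so by Theorem \ref{char} it
suffices to prove Lemma \ref{nec} for $H^{1,q}(\ga)$. The new atoms still
satisfy $\norm{a}{1}\le1$, and only the use of \eqref{near} has to be
replaced. By \eqref{dens}, $\norm{\alpha}{L^q(\la)}\le C|B|^{1/q-1}$, and
$\alpha^*$ is at most twice the Hardy--Littlewood maximal function of
$\alpha$. The maximal theorem and H\"older's inequality bound the integral
of $\alpha^*$ over $[c-2r,c+2r]$ by a constant depending only on $q$.
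\end{proof}

\end{document}
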